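# Kirillov's theorem on PLCW decompositions by hyperplane slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirillov proved that any two PLCW decompositions of a compact polyhedron are related by elementary subdivisions and their inverses. His proof reduces the statement to Alexander's theorem on stellar moves. We give a direct proof in which one slicing lemma is applied twice. It uses no stellar theory, joins of complexes or radial subdivisions. It also uses no inverse moves, and so shows that any two PLCW decompositions have a common iterated elementary subdivision.

## 1. Introduction

PLCW decompositions are cell decompositions whose cells need not be convex and may be glued to themselves along the boundary. An *elementary subdivision* divides one $n$-cell into two $n$-cells and one $(n-1)$-cell. The definitions are recalled in §2.

**Theorem 1** (Kirillov [K, Theorem 8.1]). *Any two PLCW decompositions of a compact polyhedron are related by a finite sequence of elementary subdivisions and their inverses.*

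### Previous work

Kirillov's proof has four parts.

1. Two rounds of radial subdivision turn a PLCW complex into a triangulation.
2. Elementary moves are compatible with joins of PLCW complexes.
3. Radial subdivisions, and then stellar moves, are composites of elementary subdivisions and their inverses. This uses part 2 and the theorem itself in lower dimensions.
4. Any two triangulations are related by stellar moves. This is the theorem of Alexander and Newman; see [A] and the modern proof in [L].

I know of no other proof of the full statement, and recent applications such as [RW] quote it from [K]. Balsam and Kirillov [BK] had earlier deduced a similar result for 2- and 3-manifolds from Pachner's theorem. Tham [T, Theorem 3.18] built on [K] to obtain a relative version. Adiprasito and Pak [AP] strengthened part 4 by proving that two triangulations have a common stellar subdivision.

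For complexes of *convex* cells, refinement by bisecting cells with hyperplanes, in order of increasing dimension, is classical. See Stallings [St, §1.7] and Siebenmann [Si]. Hyperplane cuts are also one ingredient in the proof of part 4. I borrow this idea, and prove everything about it that is needed.

### What is new

Write $K\to K'$ if $K'$ is obtained from $K$ by finitely many elementary subdivisions, with no inverse moves.

An *arrangement* $\mathcal A$ is a finite set of affine hyperplanes in a Euclidean space. For each $H\in\mathcal A$ choose either $H$ or one of its two open sides, and intersect the chosen sets. The nonempty sets obtained in this way are the *faces* of $\mathcal A$. They are convex and relatively open, and they partition the space. For a subset $S$, put

$$S_{\mathcal A}=\{S\cap F : F\text{ a face of }\mathcal A,\ S\cap F\neq\varnothing\}.$$

A statement holds *for all large* $\mathcal A$ if it holds for every arrangement containing some fixed one.

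**Theorem 2.** *Let $K$ be a PLCW decomposition of a compact polyhedron $X\subset\mathbb R^N$. Then $K\to X_{\mathcal A}$ for all large arrangements $\mathcal A$ in $\mathbb R^N$.*

Given two decompositions $K,K'$ of $X$, take $\mathcal A$ large enough for both. Then

$$K\ \to\ X_{\mathcal A}\ \leftarrow\ K'.$$

This proves Theorem 1, with the additional conclusion that all the subdivisions can be made before all the inverse moves. As far as I know, that conclusion is new for PLCW complexes.

Substituting the classical convex result into Kirillov's proof would replace only the comparison of triangulations. The new observation is that slicing in the *domain of a characteristic map* also handles bent and self-glued cells, so all four parts can be dropped. We slice a cell once in its domain, which makes the pieces convex, and once more in $\mathbb R^N$.

The proof is in §3. Kirillov's formulation of the theorem rests on some basic facts, for example that an elementary subdivision of a PLCW complex is again one. These are proved in §4, so no result of [K] is assumed.

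Besides elementary convexity and point-set topology, we use only two introductory facts of PL topology [RS, Chapter 2]:

- Finitely many compact polyhedra in a Euclidean space are subcomplexes of one triangulation of their union.
- A PL map on a compact polyhedron is affine on each simplex of some triangulation.

## 2. Definitions

We use the definitions of [K] with two changes of notation. Cells are named by their open parts, and characteristic maps may be defined on any convex polytope rather than only on the cube $B^n=[-1,1]^n$. By Proposition 3(b) below, this changes neither the complexes nor the moves.

**Cells.** For a convex polytope $P$, let $P^\circ$ and $\partial P$ be its relative interior and boundary. A point has empty boundary. A *chart* is a PL map $\varphi\colon P\to\mathbb R^N$ that is injective on $P^\circ$ and satisfies $\varphi(P^\circ)\cap\varphi(\partial P)=\varnothing$. It is a chart of the *cell* $e=\varphi(P^\circ)$. This cell has dimension $\dim P$, closure $\bar e=\varphi(P)$ and boundary $\partial e=\bar e\setminus e=\varphi(\partial P)$.

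A chart is finite-to-one. Indeed, triangulate $P$ so that $\varphi$ is affine on simplices. Then $\varphi$ is injective on the interior of each top-dimensional simplex, hence on the whole simplex. In particular:

> **(E)** If a chart is affine on a convex subset of $P$, it embeds that subset.

**Complexes.** Let $L$ and $K$ be finite partitions of two compact polyhedra into cells. A PL map $f$ between the polyhedra is *cellular* ("regular cellular" in [K]) if $f\lambda$ is a chart of a cell of $K$ whenever $\lambda$ is a chart of a cell of $L$.

A *PLCW decomposition* of $X$ is a finite partition $K$ of $X$ into cells with the following property. Each $e\in K$ has a chart $\varphi\colon P\to X$ such that $\varphi|_{\partial P}$ is cellular from some PLCW decomposition $L$ of $\partial P$ to $K$. This is a recursion on dimension, beginning with the empty decomposition of $\varnothing$.

Thus $\partial e$ is a union of cells of lower dimension. If a closed subset of $X$ is a union of cells, those cells form a PLCW decomposition of it.

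The decomposition $L$ is called the *pullback* $\varphi^*K$. It is unique, because:

> **(P)** The cells of $\varphi^*K$ are the components of the sets $\varphi^{-1}(d)$, for cells $d\subset\partial e$. Each such component maps bijectively onto $d$.

Indeed, $\varphi^{-1}(d)$ is a finite union of cells $\ell\in L$, each mapped bijectively onto $d$. Each $\ell$ is connected. It is also closed in $\varphi^{-1}(d)$, since $\varphi(\partial\ell)=\partial d$ misses $d$.

**Cuts.** Let $\varphi\colon P\to X$ be a chart of $e\in K$. Let $H$ be a hyperplane that meets $P^\circ$ but does not contain it, and let $H_\pm$ be its closed sides. Put $P_0=P\cap H$ and $P_\pm=P\cap H_\pm$. Then

$$P^\circ=P_-^\circ\sqcup P_0^\circ\sqcup P_+^\circ,\qquad \partial P_0=\partial P\cap H,\qquad \partial P_\pm=(\partial P\cap H_\pm)\sqcup P_0^\circ. \tag{1}$$

So the restrictions of $\varphi$ to $P_-,P_0,P_+$ are charts.

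We call $(\varphi,H)$ *admissible* if $\partial P\cap H$ is a union of cells of $\varphi^*K$. Empty unions are allowed throughout. In that case, replacing $e$ by the three cells $\varphi(P_-^\circ)$, $\varphi(P_0^\circ)$, $\varphi(P_+^\circ)$ is an *elementary subdivision*, or *cut*. All other cells are unchanged. Kirillov's definition is the case $P=B^n$, $H=\{x_n=0\}$.

**Proposition 3** (consistency of the definitions).

(a) *If $\varphi\colon P\to\mathbb R^N$ and $\psi\colon Q\to\mathbb R^N$ are charts of the same cell, then $\varphi=\psi h$ for a PL homeomorphism $h\colon P\to Q$. Hence every chart of a cell of a PLCW decomposition has a pullback, and cellularity can be tested on one chart per cell.*

(b) *For $P$ and $H$ as in (1), with $n=\dim P$, some PL homeomorphism $B^n\to P$ carries the parts $x_n\le0$, $x_n=0$, $x_n\ge0$ of the cube onto $P_-$, $P_0$, $P_+$. Hence every cut is an elementary subdivision in Kirillov's sense.*

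(c) *A cut of a PLCW decomposition yields a PLCW decomposition.*

Parts (a) and (c) correspond to Theorem 3.4 and Lemma 7.1 of [K]. The proofs in §4 do not depend on §3.

## 3. The proof

**Slicing Lemma.** *Let $K$ be a PLCW decomposition, $\varphi\colon P\to X$ a chart of a cell $e\in K$, and $\mathcal A$ an arrangement in the space containing $P$. Suppose that for every face $F$ of $\mathcal A$,*

$$\varphi\text{ is affine on }P\cap F,\quad\text{and}\quad\varphi(\partial P\cap F)\text{ is a union of cells of }K. \tag{2}$$

*Then a sequence of cuts replaces $e$ by the cells $\varphi(G)$, $G\in(P^\circ)_{\mathcal A}$, and changes no other cell.*

*Proof.* We first show that each set $S=\partial P\cap F$ is a union of cells of $\varphi^*K$. By (E), $\varphi$ embeds $S$. So for each cell $d\subset\varphi(S)$, the set $S\cap\varphi^{-1}(d)$ is connected and maps onto $d$. By (P) it lies in one cell of $\varphi^*K$. It equals that cell, because the cell maps bijectively onto $d$. By (2), these sets cover $S$.

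Now induct on the number of faces that meet $P^\circ$. If there is only one, there is nothing to do. Otherwise some $H\in\mathcal A$ meets $P^\circ$ without containing it. Since $H$ is a union of faces, the first paragraph shows that $(\varphi,H)$ is admissible. Make this cut. Each of $P_-^\circ,P_0^\circ,P_+^\circ$ meets fewer faces than $P^\circ$ does.

By (1), each set $\partial P_0\cap F$ is either $\partial P\cap F$ or empty. So $\varphi|_{P_0}$ satisfies (2), and we slice its cell by induction. After that, each nonempty set $\varphi(P_0^\circ\cap F)$ is a cell. By (1) again, $\varphi|_{P_-}$ and $\varphi|_{P_+}$ now satisfy (2), and we slice their cells by induction. ∎

**Proof of Theorem 2.** A polytope, its relative interior, and any compact polyhedron are each a union of faces of every large arrangement. It suffices to include the hyperplanes of the finitely many linear equations and inequalities that define the set.

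Induct on the number of cells of $K$, the empty case being trivial. Let $e$ be a cell of maximal dimension, with chart $\varphi\colon P\to X$. Then $K\setminus\{e\}$ is a PLCW decomposition of the compact polyhedron $Y=X\setminus e$.

Triangulate $P$ so that $\varphi$ is affine on simplices. Choose an arrangement $\mathcal B$ such that every simplex is a union of its faces. Then $P$ and $\partial P$ are unions of faces of $\mathcal B$. By (E), $\varphi$ is an affine embedding on the closure of each $F\in P_{\mathcal B}$, so $\varphi(F)$ is the relative interior of a polytope in $\mathbb R^N$.

For all large arrangements $\mathcal A$ in $\mathbb R^N$, both of the following hold:

- $K\setminus\{e\}\to Y_{\mathcal A}$, by induction.
- $Y$ and all the sets $\varphi(F)$, $F\in P_{\mathcal B}$, are unions of faces of $\mathcal A$.

Fix any such $\mathcal A$.

*Step 1: cut the other cells.* By (P), admissibility of a cut depends only on the cells in the boundary of the cell being cut. So the cuts giving $K\setminus\{e\}\to Y_{\mathcal A}$ can be made with $e$ present. Thus $K\to Y_{\mathcal A}\cup\{e\}$.

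*Step 2: slice $e$ by $\mathcal B$.* For each face $F\subset\partial P$ of $\mathcal B$, the set $\varphi(F)\subset Y$ is now a union of cells. So the Slicing Lemma applies to $\varphi$ and $\mathcal B$. It replaces $e$ by the convex cells $\varphi(F)$, $F\in(P^\circ)_{\mathcal B}$.

*Step 3: slice these convex cells by $\mathcal A$.* Take the cells $c=\varphi(F)$ in order of increasing dimension, and use the inclusion of the polytope $\bar c$ into $X$ as a chart of $c$.

The boundary $\partial c$ is a union of sets $\varphi(G)$ with $G\in P_{\mathcal B}$ and $\dim G<\dim F$. When we reach $c$, each of these sets has already been divided into faces of $\mathcal A$. This happened in Step 1 if $G\subset\partial P$, and earlier in the present step if $G\subset P^\circ$. So (2) holds for the inclusion and $\mathcal A$. The Slicing Lemma replaces $c$ by the faces of $\mathcal A$ that it contains.

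At the end every cell is a face of $\mathcal A$, so we have reached $X_{\mathcal A}$. ∎

## 4. Proof of Proposition 3

**(a)** Let $e$ be the cell. The map $\varphi$ is closed and $\varphi^{-1}(e)=P^\circ$, so $\varphi\colon P^\circ\to e$ is a homeomorphism. The same holds for $\psi$. Hence $g=\psi^{-1}\varphi\colon P^\circ\to Q^\circ$ is a homeomorphism. Its graph is

$$\{(x,y)\in P\times Q:\varphi(x)=\psi(y)\}\setminus(\partial P\times Q).$$

This is a difference of compact polyhedra, so its closure $\Gamma$ is a compact polyhedron.

For $x\in P$, let $U_k$ be the convex set of points of $P^\circ$ within distance $1/k$ of $x$. The fibre of $\Gamma$ over $x$ is $\bigcap_k\overline{g(U_k)}$. As a nested intersection of nonempty compact connected sets, it is nonempty and connected. It lies in the finite set $\psi^{-1}(\varphi(x))$, so it is a single point. By symmetry, the fibres over $Q$ are also single points.

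Thus $\Gamma$ is the graph of a bijection $h\colon P\to Q$ with $\psi h=\varphi$. The projections of $\Gamma$ to $P$ and $Q$ are PL bijections of compact polyhedra, so $h$ is a PL homeomorphism.

**(b)** Identify the affine hull of $P$ with $\mathbb R^n$ so that $0\in P^\circ$ and $P_\pm=P\cap\{\pm x_n\ge0\}$. Triangulate $\partial B^n$ so that each simplex $\sigma$ lies in a facet of $B^n$, in the infinite cone from $0$ over a facet of $P$, and in one of the half-spaces $\pm x_n\ge0$.

The cone $\mathbb R_{\ge0}\,\sigma$ then meets each of $B^n$ and $P$ in a simplex. Both simplices have $0$ as a vertex, and their other vertices lie on the same rays. Matching these vertices and fixing $0$ defines a simplicial isomorphism $B^n\to P$ that preserves the sign of $x_n$.

**(c)** Induct on $\dim K$. In dimension $0$ there are no cuts. Let $K'$ arise from $K$ by cutting $e$ along $(\varphi,H)$, and put $L=\varphi^*K$. For a chart of each cell of $K'$ we must supply a PLCW decomposition of the boundary of its domain that maps cellularly to $K'$.

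*The three new cells.* Each cell of $L$ is connected, and either lies in $H$ or misses it. So $L$ restricts to PLCW decompositions $L_0$ of $\partial P\cap H$ and $L_\pm$ of $\partial P\cap H_\pm$. For $\varphi|_{P_0}$ use $L_0$. For $\varphi|_{P_\pm}$ use $L_\pm\cup\{P_0^\circ\}$. This is a PLCW decomposition of $\partial P_\pm$, because the identity chart of $P_0^\circ$ has pullback $L_0$. In each case $\varphi$ maps the decomposition cellularly to $K'$.

*An old cell $c\ne e$.* Let $\psi$ be a chart of $c$, put $M=\psi^*K$, and let $m_1,\dots,m_r$ be the cells of $M$ that map onto $e$. By (a), each $m_i$ has a chart $\lambda_i$ with domain $P$ and $\psi\lambda_i=\varphi$.

A composite of cellular maps is cellular, so $\varphi$ maps $\lambda_i^*M$ cellularly to $K$. Uniqueness of the pullback gives $\lambda_i^*M=L$. Hence each $(\lambda_i,H)$ is admissible in $M$. The $m_i$ all have the same dimension, so cutting one does not affect the boundary of another.

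Cut them all in turn. Since $\dim M<\dim K$, the result $M'$ is a PLCW decomposition by induction. Since $\psi\lambda_i=\varphi$ on each of $P_-,P_0,P_+$, the map $\psi$ is cellular from $M'$ to $K'$. ∎
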